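\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
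\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title[Product theorems for coisotropic submanifolds]{Product theorems for algebraically coisotropic submanifolds of holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an algebraically coisotropic submanifold of a projective holomorphic symplectic manifold $M$. Amerik and Campana proved that the characteristic fibration of $X$ is isotrivial when $K_X$ is semiample. They asked whether a non-uniruled $X$ becomes a product $L\times Y\subset N\times Y$, with $L$ Lagrangian in $N$, on a finite \'etale cover of $M$. We prove that it does whenever $K_X$ is semiample and, in general, exactly when the characteristic fibration is isotrivial. If $\pi_1(M)$ is finite, we obtain the same conclusion when the leaves $F$ satisfy $\kappa(F)\geq\dim(F)-1$, and this bound is optimal. In all these cases, a proper $X$ in an irreducible hyperk\"ahler manifold is Lagrangian.
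\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Algebraically coisotropic submanifolds}

Throughout, $(M,\sigma)$ is a complex projective holomorphic symplectic manifold and $X\subset M$ is a connected submanifold of codimension $c$. The symbol $\perp$ refers to $\sigma$. One calls $X$ \emph{coisotropic} if $\cF=T_X^\perp$ is contained in $T_X$. Then $\cF$ is a regular foliation of rank $c$, the \emph{characteristic foliation}. If its leaves are compact, $X$ is \emph{algebraically coisotropic}, and the leaves are the reduced fibres of the \emph{characteristic fibration} $f\colon X\to B$. We write $F$ for a general fibre. We say that $f$ is \emph{isotrivial} if its general fibres are isomorphic to each other, and \emph{birationally isotrivial} if they are birational to each other.

The basic examples are the Lagrangian submanifolds, for which $B$ is a point, and their products with symplectic manifolds.

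\begin{definition}\label{def}
The pair $(X,M)$ \emph{splits} if there are holomorphic symplectic manifolds $N$ and $Y$, a finite \'etale cover $N\times Y\to M$ and a Lagrangian submanifold $L\subset N$ such that $L\times Y$ is a connected component of the inverse image of $X$, with characteristic leaves $L\times\{y\}$.
\end{definition}

We do not ask that $\sigma$ pull back to the sum of the forms on $N$ and $Y$; compare the case of Abelian varieties in \cite[Section~3]{AC23}.

\subsection{The product question}

Amerik and Campana raised the following question in \cite[Question~1.4]{AC23}, where the condition on the leaves is not made explicit.

\begin{question}\label{question}
Does $(X,M)$ split when $X$ is algebraically coisotropic and not uniruled? In particular, if $M$ is irreducible hyperk\"ahler and $X\neq M$, is $X$ Lagrangian?
\end{question}

For hypersurfaces, the study of which goes back to Sawon \cite{Saw} and Hwang--Viehweg \cite{HV}, the answer is positive by \cite{AC17}. In higher codimension, it is positive when $M$ is an Abelian variety or $X$ is of general type \cite[Theorem~1.11, Corollary~1.9]{AC23}. The main general result of \cite{AC23}, Theorem~1.7, states that if $K_X$ is semiample, then $f$ is isotrivial and $\kappa(X)=\kappa(F)$. It rests on \cite{AC18}, and it has a version for leaves with good minimal models, which rests on \cite{Taji}. These two statements concern the manifold $X$. They do not describe its position in $M$.

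\subsection{Main results}

Let $X\subset M$ be algebraically coisotropic. Our first result is that the hypothesis of \cite[Theorem~1.7]{AC23} implies the full product decomposition.

\begin{theorem}\label{semiample}
If $K_X$ is semiample, or more generally if the smooth fibres of $f$ have semiample canonical bundle, then $(X,M)$ splits.
\end{theorem}

This covers non-uniruled hypersurfaces as well as submanifolds of Abelian varieties. We deduce it from a criterion which says exactly when Question~\ref{question} has a positive answer.

\begin{theorem}\label{criterion}
If $X$ is not uniruled, the following are equivalent:
\begin{enumerate}
\item $f$ is isotrivial;
\item $\cF$ is a holomorphic direct summand of $T_X$;
\item $(X,M)$ splits.
\end{enumerate}
\end{theorem}

When the Kodaira dimension of the leaves is large, no minimality is needed.

\begin{theorem}\label{kappa}
Suppose that $\kappa(F)\geq c-1$ and that the image of $\pi_1(F)$ in $\pi_1(M)$ is finite. Then $(X,M)$ splits.
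\end{theorem}

\begin{corollary}\label{IHS}
Let $M$ be irreducible hyperk\"ahler and $X\neq M$. If $K_X$ is semiample, or if $\kappa(F)\geq c-1$, or if $X$ is not uniruled and $f$ is isotrivial, then $X$ is Lagrangian.
\end{corollary}

Indeed, $M$ is simply connected, so $M=N\times Y$. As $h^{2,0}(M)=1$ and $\dim(N)=2c>0$, the factor $Y$ is a point.

For $c=1$, the inequality $\kappa(F)\geq c-1$ just says that the leaves are not rational. For every $c\geq2$, the simple example of Section~\ref{Sexample} shows that it cannot be relaxed to $\kappa(F)\geq c-2$. We do not know whether the hypothesis on $\pi_1$ is needed in Theorem~\ref{kappa}.

\begin{remark}
A proof of the abundance conjecture has recently been announced by OpenAI; see \cite[Theorem~1.1]{HJL} and the references there. It allows one to replace ``semiample'' with ``nef'' in Theorem~\ref{semiample} and Corollary~\ref{IHS}. We do not use it in this paper.
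\end{remark}

The proofs go as follows. A finite \'etale cover of $X$ is a product $F\times Y$ with $Y$ symplectic, at least birationally (Section~\ref{Sfib}). The problem is to make $Y$ a factor of $M$. For the simply connected part of $Y$ we use the hyperk\"ahler metric (Section~\ref{Ssc}). The Abelian part is the main difficulty. There we express the symplectic forms of the hyperk\"ahler factors of $M$ as Rozansky--Witten classes, and compute these classes along $X$ (Section~\ref{Sab}). For Theorem~\ref{kappa} we must also control the birational map, which we do by the method of Viehweg and Zuo (Section~\ref{Skappa}).

\section{The characteristic fibration}\label{Sfib}

We use two known facts. The first is holomorphic Reeb stability (see \cite{HV} or \cite[Section~7]{AC18}). Near any leaf, $f$ has the form $\cX/\Gamma\to\Delta/\Gamma$. Here $\cX\to\Delta$ is a smooth projective morphism with connected fibres onto a ball, equivariant for a finite group $\Gamma$ which acts freely on $\cX$ and linearly and faithfully on $\Delta$. The second is that $f$ is birationally isotrivial if its smooth fibres have good minimal models (\cite[Theorem~1.8]{AC23}, based on \cite[Theorem~1.1]{Taji}).

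\begin{proposition}\label{cover}
\leavevmode
\begin{enumerate}
\item Suppose that the smooth fibres of $f$ have good minimal models. Then $X$ has a finite \'etale cover $X'$ whose characteristic fibration is a smooth morphism onto a projective holomorphic symplectic manifold $Y$, and there is a birational map $\pi\colon X'\dashrightarrow F\times Y$ over $Y$.
\item If $f$ is isotrivial and $F$ is not uniruled, the same conclusion holds with $\pi$ an isomorphism.
\item If the smooth fibres of $f$ have semiample canonical bundle, $f$ is isotrivial.
\end{enumerate}
\end{proposition}

Statements of this kind are familiar: see \cite[Lemma~17]{KL}, and \cite{Church,HWZ} for Abelian bases. Part (3) is essentially \cite[Theorem~1.7]{AC23}. We give a proof which takes the multiple fibres into account.

\begin{lemma}\label{fibrewise}
Let $\cX\to\Delta$ be a smooth projective morphism with connected fibres onto a connected manifold, and let $F$ be a non-uniruled projective manifold. A bimeromorphic map $\pi\colon\cX\dashrightarrow F\times\Delta$ over $\Delta$ induces a birational map $\cX_t\dashrightarrow F$ for every $t\in\Delta$.
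\end{lemma}

\begin{proof}
Let $\Sigma\subset F\times\Delta$ be the total transform of the indeterminacy locus of $\pi$. The positive-dimensional fibres of a modification of a manifold are covered by rational curves. Hence so is $\Sigma_t$, and $\Sigma_t\neq F$. Over the complement of $\Sigma$, the map $\pi$ is a proper modification, so it is surjective with connected fibres. Thus an open subset of $\cX_t$ maps properly onto $F\setminus\Sigma_t$ with connected fibres. The dimensions being equal, this map is birational.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cover}]
\emph{Step 1: an isotrivial model.}
In case (1), there is a model $X^\circ\to B$, birational to $X$ over $B$, whose general fibres are minimal models \cite[Proposition~2.7]{Lai}. In cases (2) and (3), put $X^\circ=X$.

A birational class contains only countably many minimal models. Indeed, each is isomorphic in codimension one to a fixed $\mathbb Q$-factorial one. It is determined by the strict transform of an ample divisor, and only the algebraic equivalence class of this transform matters, since the two models have the same $\mathrm{Pic}^0$. An Isom scheme has countably many components, each of finite type. In cases (1) and (3), birational isotriviality therefore implies that $X^\circ\to B$ is isotrivial. This proves (3). In all cases, the generic fibre of $X^\circ$ is a twisted form over $K=\C(B)$ of a non-uniruled projective variety, which we again call $F$.

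\emph{Step 2: a finite structure group.}
This twisted form is given by a torsor $P$ over $K$ under a subgroup $\mathbf G\subset\Aut(F)$ with finitely many components, where $\mathbf G^0=\Aut^0(F)$ is an Abelian variety. Choose a finite subgroup $\Phi\subset\mathbf G$ meeting every component \cite[Lemme~5.11]{BS}. Then $P/\Phi$ is a torsor under an Abelian variety over $K$, so it has finite order $m$. Hence $P$ reduces to the finite group $\Phi\cdot\{g\in\mathbf G^0: mg\in\Phi\}$.

We obtain a finite group $G\subset\Aut(F)$, a normal connected $G$-cover $Y\to B$ and a $G$-equivariant birational map $\pi\colon X'\dashrightarrow F\times Y$ over $Y$, where $X'$ is the normalization of $X\times_BY$. In case (1), we replace $F$ with a $G$-equivariant resolution. In case (2), $\pi$ is an isomorphism over a dense open subset of $Y$.

\emph{Step 3: ramification.}
Take a local model $\cX/\Gamma\to\Delta/\Gamma$ of $f$ and a component $\Delta'$ of the normalization of $\Delta\times_BY$. Suppose that $g\in G$ fixes a smooth point $t\in\Delta'$. Then $g$ acts trivially on the fibre of $\cX\times_\Delta\Delta'$ over $t$. By Lemma~\ref{fibrewise} it acts trivially on $F$, so $g=1$. Thus $\Delta'\to\Delta$ is \'etale in codimension one, and by purity it is an isomorphism.

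It follows that $X'\to Y$ is locally of the form $\cX/\Gamma'\to\Delta/\Gamma'$ for a subgroup $\Gamma'\subset\Gamma$. The map $\cX\dashrightarrow F$ given by $\pi$ is $\Gamma'$-invariant, and it is birational on $\cX_0$ by Lemma~\ref{fibrewise}. Since $\Gamma'$ acts freely on $\cX_0$, it is trivial. So $X'\to X$ is \'etale, and $Y$ and $X'\to Y$ are smooth. The pullback of $\sigma$ to $X'$ is closed with kernel $T_{X'/Y}$, so it descends to a symplectic form on $Y$. This proves (1).

In case (2), Lemma~\ref{fibrewise} shows that $\pi$ is an isomorphism in codimension one. The strict transform of an ample divisor of $X'$ is ample on the general fibre of $F\times Y\to Y$, hence on all its fibres. So $\pi$ is an isomorphism.
\end{proof}

\section{The simply connected factor}\label{Ssc}

In this section and the next, we assume that $M$ is equal to its Beauville--Bogomolov cover:
\begin{equation}\label{BB}
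M=T\times M_1\times\dots\times M_r,\qquad \sigma=\sigma_0+\sigma_1+\dots+\sigma_r.
\end{equation}
Here $T$ is an Abelian variety, the $M_i$ are irreducible hyperk\"ahler, and each $\sigma_i$ comes from the corresponding factor. We put $M_I=\prod_{i\in I}M_i$ for $I\subset\{1,\dots,r\}$. We fix a product of Ricci-flat K\"ahler metrics such that every tangent space has a unitary basis which is symplectic for $\sigma$. On $M_i$ this is a matter of scaling, and on $T$ we declare a constant symplectic basis to be unitary.

The next proposition is close to Verbitsky's results on trianalytic subvarieties and their deformations \cite{V1,V2}. Like them, it comes down to the case of equality in a Wirtinger inequality.

\begin{proposition}\label{sc}
Let $Y$ be a compact simply connected complex manifold and $j\colon Y\to M$ a holomorphic immersion with trivial normal bundle, such that $\eta=j^*\sigma$ is symplectic. Then $j$ is an isomorphism onto $M_I\times\{\mathrm{pt}\}$ for some $I$.
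\end{proposition}

\begin{proof}
Let $\dim(Y)=2m>0$, and write $j^*T_M=T_Y\oplus\cN$ with $\cN=T_Y^\perp$. We first show that this decomposition is orthogonal for the metric.

In unitary coordinates at a point, the metric is $\omega=\sum d\bar z_a\otimes dz_a$. We regard it as a $\db$-closed $(0,1)$-form with values in $\Omega^1_M$. If $\langle\,,\rangle$ is the skew pairing on $\Omega^1_M$ induced by $\sigma$, our normalization gives $\langle\omega\wedge\omega\rangle=2\bar\sigma$. On $Y$, write $\omega=\omega_Y+\beta$, where the two terms are $\db$-closed and take values in $\Omega^1_Y$ and $\cN^*$. As $\cN$ is trivial and $H^1(Y,\cO_Y)=0$, the form $\beta$ is $\db$-exact. Hence
\begin{equation}\label{wirt}
\int_Y\bigl(\langle\omega_Y\wedge\omega_Y\rangle-2\bar\eta\bigr)\wedge\bar\eta^{m-1}\wedge\eta^m=0.
\end{equation}
At a point of $Y$, choose a unitary basis $(e_a)$ of $T_Y$ in which $\eta=\sum t_l\,dz_{2l-1}\wedge dz_{2l}$ with $t_l>0$. For a unit vector $x\in T_M$, the linear form $\sigma(x,\cdot)$ has norm $1$, so $t_l\leq1$. We have $\langle\omega_Y\wedge\omega_Y\rangle=2\sum t_l^{-1}d\bar z_{2l-1}\wedge d\bar z_{2l}$, and the integrand of \eqref{wirt} is
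\[
\frac2m\sum_l(t_l^{-2}-1)\;\bar\eta^m\wedge\eta^m.
\]
Therefore all $t_l$ are equal to $1$. By the case of equality in the Cauchy--Schwarz inequality, $\sigma(e_{2l-1},\cdot)$ and $\sigma(e_{2l},\cdot)$ are the Hermitian products with $e_{2l}$ and $-e_{2l-1}$ on all of $T_M$. So $\cN$ is the metric orthogonal of $T_Y$.

Next, extend $j$ to a local biholomorphism defined on a tubular neighbourhood of $Y$. Since $H^1(Y,\cN)=0$, Kodaira's theorem \cite{Kod} gives a family $\cY\to\Delta$ of deformations of $Y$ in this neighbourhood with $T_{\Delta,0}=H^0(Y,\cN)$. As $\cN$ is trivial, $\cY\to M$ is a local biholomorphism after shrinking $\Delta$, and the first part of the proof applies to every fibre. The decomposition $T_\cY=T_{\cY/\Delta}\oplus T_{\cY/\Delta}^\perp$ is thus holomorphic and orthogonal for the metric. Consequently it is parallel.

The metric is real analytic, so its local holonomy group at any point equals its restricted holonomy group \cite[Chapter~II, Section~10]{KN}. For this group the $T_{M_i}$ are non-trivial, irreducible and pairwise non-isomorphic, and $\Lie(T)$ is trivial. Since $Y\to T$ is constant, the invariant subspace $T_{Y}$ is a sum of some of the $T_{M_i}$. So $j$ is an \'etale map onto some $M_I\times\{\mathrm{pt}\}$, which is simply connected.
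\end{proof}

\section{The Abelian factor}\label{Sab}

We keep the notation \eqref{BB}. Let $U$ be a connected complex manifold, and let $A$ be an Abelian variety with Lie algebra $\fa$ and a symplectic form $\eta$. Let
\[
j\colon U\times A\to M
\]
be a holomorphic immersion of codimension $\dim(U)$ such that $j^*\sigma$ is the pullback of $\eta$. Put $E=j^*T_M$, and let $\cF\subset E$ be the pullback of $T_U$. Then $T_{U\times A}=\cF\oplus\fa=\cF^\perp$.

\begin{proposition}\label{abelian}
Let $i\geq1$ and $v\in\fa$.
\begin{enumerate}
\item The $1$-form $\iota_vj^*\sigma_i$ restricts to zero on each $\{z\}\times A$.
\item If $U$ is projective and not uniruled, then $\iota_vj^*\sigma_i=0$ on $U\times A$.
\end{enumerate}
\end{proposition}

We fix $i$ and $v$ for the rest of the section. All connections below are $C^\infty$ and have $\db$ as their $(0,1)$-part.

\subsection{The curvature as a cubic form}

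Let $p$ be the projector of $T_M$ onto $T_{M_i}$. It is self-adjoint for $\sigma$. For trilinear forms $\alpha$, $\alpha'$ on a tangent space of $M$, put
\[
\alpha^p(x,y,z)=\alpha(px,y,z),\qquad
\langle\alpha,\alpha'\rangle=\sum_{x,y,z}\alpha(x,y,z)\,\alpha'(x^*,y^*,z^*).
\]
In the sum, $x,y,z$ run through a basis, and the stars denote the $\sigma$-dual basis. The expression $\langle\alpha^p,\alpha'\rangle$ is skew-symmetric in $\alpha,\alpha'$.

Let $R$ be the curvature of the metric of $M$, and set $\rho_M(\bar w)(x,y,z)=\sigma(R(\bar w,x)y,z)$. The Bianchi identities and the parallelism of $\sigma$ show that $\rho_M$ is a $\db$-closed $(0,1)$-form with values in $\Sym^3\Omega^1_M$; see \cite{Kap}. The form $\rho_M^p$ is the pullback of $\rho_{M_i}$, so it is symmetric too. The following lemma is the non-vanishing of the simplest Rozansky--Witten class \cite{RW,HS}.

\begin{lemma}\label{theta}
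The class of $\langle\rho_M^p\wedge\rho_M\rangle$ in $H^2(M,\cO_M)$ is $\lambda[\bar\sigma_i]$ with $\lambda\neq0$.
\end{lemma}

\begin{proof}
This form comes from $M_i$, and $H^{0,2}(M_i)=\C\bar\sigma_i$. On $M_i$ it is, up to a non-zero constant, the contraction of $\tr(R\wedge R)$ with the bivector $\sigma_i^{-1}$. If $\dim(M_i)=2m$, its integral against $\sigma_i^m\bar\sigma_i^{m-1}$ is therefore a non-zero multiple of $\int c_2(M_i)(\sigma_i\bar\sigma_i)^{m-1}$. This number is in turn a non-zero multiple of $\|R\|_{L^2}^2$ (see \cite{HS}), and $M_i$ is not flat.
\end{proof}

\subsection{Lifting the translations}

We have $E=\fa\oplus\fa^\perp$ holomorphically, and $\cF$ is a Lagrangian subbundle of $\fa^\perp$. A $C^\infty$ Lagrangian complement to it identifies $E$ with $\cF\oplus\fa\oplus\cF^*$ as a $C^\infty$ symplectic bundle. The Dolbeault operator of $E$ then differs from that of the direct sum by a $\db$-closed $(0,1)$-form $\varepsilon$ with values in $\Sym^2\cF\subset\mathrm{Hom}(\cF^*,\cF)$. Changing the complement adds an arbitrary exact form to $\varepsilon$. By the K\"unneth formula, we may thus assume that
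\[
\varepsilon=\varepsilon_U+\sum_l d\bar y_l\otimes s_l,\qquad s_l\in H^0(U,\Sym^2T_U),
\]
where $\varepsilon_U$ comes from $U$ and the $y_l$ are linear coordinates on $A$.

As a $C^\infty$ bundle, $E$ is now pulled back from $U$, so the compact Lie group $A$ acts on it. This action preserves $\sigma$ and the holomorphic structure, and it extends the action on $T_{U\times A}$.

For any tensor bundle of $E$, the $A$-invariant forms compute the Dolbeault cohomology. Indeed, this holds for holomorphic bundles pulled back from $U$ by the K\"unneth formula. A tensor bundle of $E$ has an invariant filtration with quotients of this kind, and the five lemma applies. In particular, a $\db$-closed form is cohomologous to its average over $A$, and the holomorphic endomorphism $p$ of $E$ is invariant.

Put $s=\varepsilon(\bar v)\in H^0(U,\Sym^2T_U)$. We view it as an endomorphism of $E$, skew-adjoint for $\sigma$, with image in $\cF$. Every invariant $C^\infty$ section $x$ of $E$ satisfies
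\begin{equation}\label{dv}
\db_{\bar v}x=sx.
\end{equation}
Applying this to $x$ and $px$, we find $ps=sp$.

\subsection{The main computation}

\begin{lemma}\label{key}
Let $\cG\subset T_U$ be a holomorphic subbundle whose pullback to $U\times A$, again denoted by $\cG$, contains the image of $s$ and is stable under $p$. Suppose that some torsion-free connection on $T_U$ preserves $\cG$ and induces a holomorphic connection on $\cG$. Then $\iota_{\bar v}j^*\bar\sigma_i$ is $\db$-exact.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of a representative.}
Consider the pairs $(\nabla,\rho)$, where $\nabla$ is a connection on $E$ preserving $\sigma$ and $\rho$ is a Dolbeault representative of $[j^*\rho_M]\in H^1(U\times A,\Sym^3E^*)$, such that
\begin{equation}\label{adm}
\nabla_\xi\zeta-\nabla_\zeta\xi=[\xi,\zeta],\qquad
\rho(\bar w)(\xi,y,z)=\sigma(R^\nabla(\bar w,\xi)y,z)
\end{equation}
for all vector fields $\xi,\zeta,w$ of type $(1,0)$ on $U\times A$ and all $y,z\in E$. The pullback of the Levi-Civita connection and $j^*\rho_M$ form such a pair. The $(1,1)$-part of the curvature is an affine function of the connection, so averaging over $A$ gives an invariant pair $(\nabla^0,\rho_0)$. The form $\rho_0^p$ is still symmetric.

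Let $\nabla'$ be the connection on $T_{U\times A}$ which is the product of the given one on $T_U$ and the trivial one on $T_A$. Put
\[
u(\xi,\zeta,z)=\sigma(\nabla'_\xi\zeta-\nabla^0_\xi\zeta,z),\qquad \xi,\zeta\in T_{U\times A},\ z\in E.
\]
This tensor is symmetric in $\xi,\zeta$ since both connections are torsion-free. When $z\in T_{U\times A}$, it is symmetric in $\zeta,z$ since both connections preserve $\sigma$. It therefore extends to an invariant symmetric trilinear form $u$ on $E=T_{U\times A}\oplus\cF^*$, equal to zero when two arguments lie in $\cF^*$. Define
\[
\sigma(\nabla_\xi y,z)=\sigma(\nabla^0_\xi y,z)+u(\xi,y,z),\qquad \rho=\rho_0+\db u.
\]
The pair $(\nabla,\rho)$ is invariant and satisfies \eqref{adm}, and $\nabla$ restricts to $\nabla'$ on $T_{U\times A}$. In particular, $\nabla$ preserves the flag
\begin{equation}\label{flag}
\cG\subset\cF\subset\cF^\perp\subset\cG^\perp\subset E.
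\end{equation}
Note that $s$ vanishes on $\cG^\perp$ and that $p$ preserves $\cG^\perp$.

\emph{Step 2: vanishing properties.}
Put $b=\rho(\bar v)$. We claim the following.
\begin{enumerate}
\item[(a)] $\rho$ vanishes if its three arguments lie in $\cF$.
\item[(b)] $\rho$ vanishes if one argument lies in $\cF^\perp$ and another in $\cG$.
\item[(c)] $b$ vanishes if one argument lies in $\cF^\perp$ and another in $\cG^\perp$.
\item[(d)] The restriction of $b^p$ to $\cG^\perp$ is symmetric.
\end{enumerate}
By \eqref{adm}, (a) holds because $\nabla$ preserves the isotropic subbundle $\cF$, and (b) holds because a holomorphic connection has no curvature of type $(1,1)$. If $\xi$ and $y$ are invariant, then $[\bar v,\xi]=0$, and \eqref{dv} gives
\[
R^\nabla(\bar v,\xi)y=s\nabla_\xi y-\nabla_\xi(sy).
\]
Both terms vanish when $y$ is a section of $\cG^\perp$, whence (c). Finally, \eqref{dv} gives
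\[
(\db_{\bar v}u)(x,y,z)=-u(sx,y,z)-u(x,sy,z)-u(x,y,sz).
\]
So $b=\rho_0(\bar v)$ on $\cG^\perp$, whence (d).

\emph{Step 3: the contraction.}
At a given point, choose a basis of $E$ adapted to \eqref{flag}. If a basis vector $x$ does not lie in a member $V$ of the flag, then $x^*\in V^\perp$. We show that every term
\[
b(px,y,z)\,\rho(x^*,y^*,z^*)
\]
of $\langle b^p,\rho\rangle$ is zero.

Suppose first that one of $x,y,z$ is not in $\cG^\perp$, so that its dual is in $\cG$. If one of the other two is not in $\cF$, its dual is in $\cF^\perp$, and the second factor vanishes by (b). Otherwise the other two are in $\cF$. At most one of them is affected by $p$, so they give one argument of $b$ in $\cF^\perp$ and one in $\cG^\perp$. The first factor then vanishes by (c).

Suppose now that $x,y,z\in\cG^\perp$. If none of them is in $\cF^\perp$, their duals are in $\cF$, and the second factor vanishes by (a). If one of them is in $\cF^\perp$, we may assume by (d) that $p$ is applied to another one, and the first factor vanishes by (c).

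The invariant form $\Theta=\langle\rho^p\wedge\rho\rangle$ thus satisfies $\iota_{\bar v}\Theta=2\langle b^p,\rho\rangle=0$. By Lemma~\ref{theta}, we have $\lambda j^*\bar\sigma_i=\Theta+\db\phi$ for some $(0,1)$-form $\phi$. Holomorphic forms on $U\times A$ are invariant, so we may take $\phi$ invariant by averaging. Cartan's formula then gives $\lambda\,\iota_{\bar v}j^*\bar\sigma_i=-\db(\iota_{\bar v}\phi)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{abelian}]
On a compact K\"ahler manifold, a holomorphic form whose conjugate is $\db$-exact is zero. So in both cases it is enough to find $\cG$ as in Lemma~\ref{key}.

(1) The restriction of $j^*\sigma_i$ to $\{z\}\times A$ is determined by its cohomology class. It is therefore independent of $z$, and we may replace $U$ with any small ball in it. Put
\[
\cG=\ker(j^*\sigma)\cap\ker(j^*\sigma_i)=\{x\in\cF: px\in\cF\}.
\]
After shrinking, this is the pullback of a subbundle of $T_U$. It is stable under $p$ since $p^2=p$, and it contains the image of $s$ since $ps=sp$. It is integrable because the two forms are closed. We take the flat connection given by coordinates in which $\cG$ is constant.

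(2) Let $\cG\subset T_U$ be the saturation of the image of the symmetric map $s\colon\Omega^1_U\to T_U$. Outside codimension two, $s$ is a generically non-degenerate section of $\Sym^2\cG$. So $\det(s)$ is a non-zero section of $(\det\cG)^{\otimes2}$. As $U$ is not uniruled, subsheaves of $T_U$ have non-positive degree for any polarization \cite{Miy}. Hence $\det(s)$ has no zeros, and $c_1(\cG)=0$ in rational cohomology.

The bundle $K_U$ is pseudo-effective by \cite{BDPP}. On such a manifold, a theorem of Loray, Pereira and Touzet states that a saturated subsheaf of the tangent bundle with $c_1=0$ is an integrable subbundle and has a holomorphic complement (\cite{LPT}; see \cite[Theorem~2.2]{PT}). Write $T_U=\cG\oplus\cG'$. Now $s$ is everywhere non-degenerate as a section of $\Sym^2\cG$. So $\cG$ is the image of $s$, and is stable under $p$.

It remains to construct the connection. For sections $\gamma,\gamma'$ of $\cG$, define $\nabla_\gamma\gamma'$ by the Levi-Civita connection of the holomorphic metric $s^{-1}$ on the leaves of $\cG$. For a section $\xi$ of $\cG'$, put $\nabla_\xi\gamma=\mathrm{pr}_{\cG}[\xi,\gamma]$ and $\nabla_\gamma\xi=\mathrm{pr}_{\cG'}[\gamma,\xi]$. For two sections of $\cG'$, use any $C^\infty$ torsion-free connection on $T_U$. The result is torsion-free, preserves $\cG$ and is holomorphic on $\cG$.
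\end{proof}

\section{Proofs of Theorems~\ref{semiample} and~\ref{criterion}}

We return to an arbitrary projective $M$ and an algebraically coisotropic $X\subset M$.

\begin{proposition}\label{split}
Let $Y$ be a projective manifold, $U$ a connected manifold of dimension $c$, and $j\colon U\times Y\to X$ a local biholomorphism sending each $U\times\{y\}$ into a leaf. Assume that either
\begin{enumerate}
\item $U$ is projective and not uniruled; or
\item $U$ is a ball, and the image of $\pi_1(F)$ in $\pi_1(M)$ is finite.
\end{enumerate}
Then $(X,M)$ splits.
\end{proposition}

\begin{proof}
The form $j^*\sigma$ comes from a symplectic form on $Y$. Every connected finite \'etale cover of $U\times Y$ is dominated by a product of such covers of the factors. Passing to covers, we may therefore assume that $M$ is as in \eqref{BB} and that $Y=A\times Y_0$, with $A$ Abelian and $Y_0$ simply connected. Then $j^*\sigma=\eta+\eta_0$, where $\eta$ and $\eta_0$ are symplectic forms on $A$ and $Y_0$. In case (2), the projection $M\to T$ contracts the leaves, since $\pi_1(T)$ is torsion-free.

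The normal bundle in $M$ of each $\{(z,a)\}\times Y_0$ is an extension of trivial bundles. It is trivial because $H^1(Y_0,\cO)=0$. By Proposition~\ref{sc}, $j$ maps $\{(z,a)\}\times Y_0$ isomorphically onto some $M_I\times\{\mathrm{pt}\}$. The set $I$ does not depend on $(z,a)$, by continuity. Neither does the isomorphism $Y_0\to M_I$, since $\Aut(M_I)$ is discrete. Thus $j=j'\times\mathrm{id}_{M_I}$, where
\[
j'\colon U\times A\to T\times M_J,\qquad J=\{1,\dots,r\}\setminus I,
\]
is as in Section~\ref{Sab}.

The maps $\{z\}\times A\to T$ are translates of one homomorphism $h\colon A\to T$. We claim that
\[
\iota_vj'^*\sigma_0=\iota_v\eta\qquad\text{for all }v\in\fa.
\]
In case (1), this is Proposition~\ref{abelian}(2). In case (2), the two sides agree along $A$ by Proposition~\ref{abelian}(1), and both vanish along $U$.

The claim says that $dh(v)-dj(v)$ is orthogonal to $T_X$, that is, lies in $\cF$. So the constant vector field $dh(v)$ is tangent to $X$ along the image of $j$. The claim also gives $h^*\sigma_0=\eta$. Hence $A'=h(A)$ is a symplectic Abelian subvariety of $T$ of dimension $\dim(A)$. The symplectic subbundle $\cH=\Lie(A')\oplus T_{M_I}$ of $T_M$ is tangent to $X$ on an open subset, hence everywhere. Comparing ranks, we get $T_X=\cF\oplus\cH|_X$.

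Translate the images in $T$ of all the leaves so that they pass through the origin, and let $T''$ be the Abelian subvariety they generate. Its Lie algebra is spanned by the projections of the fibres of $\cF$. It is thus orthogonal to $\Lie(A')$, and $T''\cap A'$ is finite. By Poincar\'e reducibility, there is an Abelian subvariety $T'\supset T''$ such that $T'\times A'\to T$ is an isogeny. Put
\[
N=T'\times M_J,\qquad Y'=A'\times M_I.
\]
On the \'etale cover $N\times Y'$ of $M$ we have $\cH=T_{Y'}$. So a component of the inverse image of $X$ has the form $L\times Y'$, with $L\subset N$ of codimension $c$. The bundle $\cF$ has no component along $M_I$, being orthogonal to $T_{M_I}$, and none along $A'$, by the choice of $T'$. Therefore $\cF=T_L$, and $\dim(L)=c$.

Finally, transport $\sigma$ to $N$ by the isomorphisms $T_N\cong T_M/\cH\cong\cH^\perp$. We get the sum of a constant symplectic form on $T'$ and of the $\sigma_i$, $i\in J$. This form agrees with $\sigma$ on $T_L\subset T_N\cap\cH^\perp$, so $L$ is Lagrangian for it.
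\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
The general leaf is not uniruled, so (1) implies (3) by Propositions~\ref{cover}(2) and~\ref{split}(1). If (3) holds, the sequence $0\to\cF\to T_X\to T_X/\cF\to0$ splits on a finite \'etale cover of $X$. Taking the trace, we see that it splits on $X$, which is (2). If (2) holds, local holomorphic vector fields near a general point of $B$ lift to $X$. Their flows identify the nearby fibres, which gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{semiample}]
Note that $K_X$ restricts to the canonical bundle of each smooth fibre. These fibres are not uniruled, and $f$ is isotrivial by Proposition~\ref{cover}(3). We conclude again by Propositions~\ref{cover}(2) and~\ref{split}(1).
\end{proof}

\section{Proof of Theorem~\ref{kappa}}\label{Skappa}

We need the following statement, in which the symplectic form plays no role.

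\begin{proposition}\label{vertical}
Let $f\colon X\to Y$ be a smooth morphism with connected fibres between projective manifolds, with $c_1(Y)=0$. Let $\pi=(\varphi,f)\colon X\dashrightarrow F\times Y$ be a birational map, where $F$ is a projective manifold of dimension $c\geq1$ with $\kappa(F)\geq c-1$. Then $\pi^{-1}$ restricts to an open embedding $U\times Y\to X$ for some dense Zariski open subset $U\subset F$.
\end{proposition}

The proof adapts the construction of Viehweg and Zuo \cite{VZ}, starting from a cohomology class supported on an exceptional divisor. We use the negativity of the kernels of Higgs fields in the following form \cite{Zuo,VZ}. Let $h\colon W\to C$ be a projective semistable family over a smooth projective curve, and let $\cH^{a,b}=R^bh_*\Omega^a_{W/C}(\log)$ be its logarithmic Hodge bundles. Then a subsheaf of $\cH^{a,b}$ annihilated by the Higgs field has degree at most $0$.

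\begin{proof}
The total transform in $F$ of the indeterminacy locus of $\varphi$ is covered by rational curves, and $F$ is not uniruled. So $\varphi$ restricts to a proper smooth morphism $X_U\to U$ between dense open subsets of $X$ and $F$. We may assume that a pluricanonical map $\psi$ of $F$, with image of dimension $\kappa(F)$, is defined on $U$. The exceptional locus of the proper birational morphism $\pi\colon X_U\to U\times Y$ is a divisor. It suffices to show that none of its components dominates $U$.

Suppose that one does. Let $D\subset X$ be its closure, $Z\subset U\times Y$ its image, and $d\geq2$ the codimension of $Z$. Then $Z$ also dominates $Y$. Otherwise $D$ would be the whole inverse image of a prime divisor of $Y$, because $f$ is smooth with connected fibres, and $D$ would not be exceptional. Thus $d\leq c$ and $d\leq k=\dim(Y)$.

\emph{Step 1: an open subset of $Z$.}
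Fix an ample class $\alpha$ on $X$. Every component $\Phi$ of a general fibre of $D\cap X_U\to Z$ has dimension $d-1$ and satisfies
\begin{equation}\label{neg}
D\cdot\alpha^{d-2}\cdot\Phi<0.
\end{equation}
Indeed, cut $X_U$ with $\dim(Z)$ general hyperplane sections of $U\times Y$ and $d-2$ general members of a very ample multiple of $\alpha$. We get a smooth surface on which $D$ cuts out a compact contracted curve, and such a curve has negative self-intersection. Moreover, all $\Phi$ give the same number, since $D$ is irreducible.

Choose a dense open subset $Z^0\subset Z$, smooth over $U$ and over $Y$, over which \eqref{neg} holds. We may assume that $\psi$ has rank $\kappa(F)$ on $Z^0$, and constant rank $q$ on the fibres of $Z^0\to Y$. These fibres have dimension $c-d$, so
\begin{equation}\label{rank}
q\leq c-2<\kappa(F).
\end{equation}

\emph{Step 2: a class supported on $D$.}
Let $\cB\subset\Omega^c_X$ be the saturation of $\varphi^*K_F$. It is a line bundle, equal to $\varphi^*K_U$ on $X_U$, and the $m$-canonical forms of $F$ define sections of $\cB^m$ on $X$. Let $\tau\in H^0(X,\Omega^c_X\otimes\cB^{-1})$ be the inclusion. If $[D]$ is the current of integration, then $[D]\wedge\tau$ is a $\db$-closed $(0,1)$-current with values in $\Omega_X^{c+1}\otimes\cB^{-1}$.

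Let $\mathrm{Fil}^d\subset\Omega_X^\bullet$ be the ideal generated by $f^*\Omega^d_Y$. As $f$ is smooth, it is a subbundle, equal to the annihilator of $f^*\Omega_Y^{k-d+1}$. Let $\chi$ be a local section of $\Omega_Y^{k-d+1}$. On $X_U$, the form $\tau\wedge f^*\chi$ is pulled back from $U\times Y$ and has degree $\dim(Z)+1$, so it restricts to zero on $D$. Hence $[D]\wedge\tau$ takes its values in $\mathrm{Fil}^d\otimes\cB^{-1}$. Projecting to $\mathrm{Fil}^d/\mathrm{Fil}^{d+1}$, we obtain a class
\[
\gamma\in H^1\bigl(X,f^*\Omega_Y^d\otimes\Omega_{X/Y}^{c-d+1}\otimes\cB^{-1}\bigr).
\]

We describe $\gamma$ over a small neighbourhood $V\subset U\times Y$ of a point of $Z^0$. Trivialize $\cB$ on $\pi^{-1}(V)$ by a local volume form $\nu$ of $U$. The fibres of $Z^0\to Y$ have dimension $c-d$, so $\nu|_Z$ is the restriction of a holomorphic $c$-form $\nu'$ on $V$ lying in the ideal generated by $\Omega^d_Y$. On $\pi^{-1}(V)$ we have $[D]\wedge\tau=[D]\wedge\pi^*\nu'$, and so
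\begin{equation}\label{local}
\gamma|_{\pi^{-1}(V)}=c_1(D)\cup\pi^*\nu'',
\end{equation}
where $\nu''$ is the image of $\nu'$ in $\Omega^d_Y\otimes\Omega_U^{c-d}$. The restriction of $\nu''$ to a fibre $Z_y$ is a section of $\Omega^d_{Y,y}\otimes K_{Z_y}$. It vanishes nowhere, because $Z^0\to U$ is a submersion.

\emph{Step 3: a cyclic cover.}
The bundle $T_Y$ is semistable of degree $0$, by Yau's theorem. By the Mehta--Ramanathan theorem, so is its restriction to a general complete intersection curve $C\subset Y$ of large degree. Such a curve passes through a general point in a general direction. By \eqref{rank}, some component $Z_1$ of $Z^0\times_YC$ therefore has $\dim\psi(Z_1)=q+1$, whereas the images under $\psi$ of its fibres over $C$ have dimension $q$.

Take a component of $D\cap\pi^{-1}(Z_1)$ dominating $Z_1$, and let $W_0$ be a resolution of its closure. Let $y_0\in C$ be general. Choose a homogeneous polynomial vanishing on $\psi(Z_{1,y_0})$ but not on $\psi(Z_1)$. It defines an $m$-canonical form on $F$ for some $m$, hence a section $t_m$ of $\cB^m$. The pullback of $t_m$ to $W_0$ is non-zero and vanishes on the fibre over $y_0$, which is reduced.

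Now make a finite base change after which the divisor $y_0$ becomes divisible by $m$, extract an $m$-th root of $t_m$, and apply semistable reduction. We obtain a finite cover $C'\to C$, an effective divisor $P\neq0$ on $C'$, a semistable family $h\colon W\to C'$ with a generically finite surjection $W\to W_0$ over $C$, and a section
\[
t\in H^0\bigl(W,g^*\cB\otimes h^*\cO(-P)\bigr),\qquad t^m=g^*t_m.
\]
Here $g\colon W\to X$ is the induced map.

\emph{Step 4: Higgs fields.}
Let $f'\colon X_{C'}\to C'$ be the base change of $f$, let $\cT$ be the pullback of $T_Y$ to $C'$, and put $\cE^{a,b}=R^bf'_*(\Omega^a_{X_{C'}/C'}\otimes\cB^{-1})$. Twist the exact sequence
\[
0\to f^*\Omega_Y^1\otimes\Omega^{a-1}_{X/Y}\to\Omega^a_X/\mathrm{Fil}^2\to\Omega^a_{X/Y}\to0
\]
by $\cB^{-1}$ and pull it back to $X_{C'}$. Its connecting maps are maps $\theta\colon\cT\otimes\cE^{a,b}\to\cE^{a-1,b+1}$. Pulling back by $g$ and multiplying by $t$ defines maps
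\[
\mu\colon\cE^{a,b}(P)\to\cH^{a,b}.
\]
The same operation maps the exact sequence above to the one which defines the Higgs field of $h$. So $\mu$ intertwines this Higgs field with $\theta$, through the map $T_{C'}\to\cT$.

The class $\gamma$ gives a map $\Lambda^d\cT\to\cE^{c-d+1,1}$. Applying $\theta$ to it $l$ times, and then $\mu$, we get
\[
\mu_l\colon\cT^{\otimes l}\otimes\Lambda^d\cT\otimes\cO(P)\to\cH^{c-d+1-l,\,1+l}.
\]
We show below that $\mu_0\neq0$. Let $l$ be the largest integer with $\mu_l\neq0$. The image of $\mu_l$ is annihilated by the Higgs field, so its degree is at most $0$. But it is a non-zero quotient of a semistable bundle of positive slope. This is the desired contradiction.

\emph{Step 5: $\mu_0\neq0$.}
Take a general point of $W$, with images $y'\in C'$ and $(z,y)\in Z_1$. Let $V_y\subset Z_y$ be a small ball around $(z,y)$, and let $W'$ be a component of its inverse image in $W_{y'}$. Then $W'\to V_y$ is a proper submersion. Its general fibre maps generically finitely onto one of the varieties $\Phi$ of \eqref{neg}.

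In the trivialization of Step 2, $t^m$ is pulled back from a nowhere vanishing function on $V_y$, and hence so is $t|_{W'}$. By \eqref{local}, some element of the image of $\mu_0$ at $y'$ restricts on $W'$ to $g^*c_1(D)\cup\omega$, where $\omega$ is the pullback of a non-zero holomorphic form of top degree on $V_y$. Multiply by $g^*\alpha^{d-2}$ and integrate along the fibres of $W'\to V_y$. This operation is well defined on Dolbeault cohomology, with values in $H^0(V_y,K_{V_y})$. By \eqref{neg}, it yields a non-zero multiple of that form. Hence $\mu_0\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kappa}]
We may assume that $c\geq1$. By the invariance of plurigenera, all smooth fibres of $f$ have Kodaira dimension at least $c-1$. The general fibre of their Iitaka fibration is a point or an elliptic curve, so they have good minimal models by \cite{BCHM} and \cite{Lai}. Proposition~\ref{cover}(1) gives an \'etale cover $X'\to X$ to which Proposition~\ref{vertical} applies. Restricting to a ball in $U$, we are in the situation of Proposition~\ref{split}(2).
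\end{proof}

\section{A non-minimal example}\label{Sexample}

We include an example in order to show the limits of the three theorems.

\begin{proposition}
For every $c\geq2$, there are a simply connected $M$ and a non-uniruled algebraically coisotropic submanifold $X\subset M$ of codimension $c$ such that $\kappa(F)=c-2$ and $f$ is not isotrivial. In particular, $(X,M)$ does not split.
\end{proposition}

\begin{proof}
Let $S$ be a K3 surface with a fixed-point-free involution $\iota$, and let $q\colon S\to\Sigma$ be the Enriques quotient. Let $X\subset M=S^{[3]}$ be the set of subschemes containing an orbit $\{z,\iota z\}$. This orbit is unique. Let $y$ be the residual point.

Near a reduced subscheme, $X$ is smooth with coordinates $(z,y)$. Near a subscheme of length two at $z$, the manifold $M$ is $V^{[2]}\times\iota V$ for a small neighbourhood $V$ of $z$. There $X$ is the universal family $\{(\xi,w):\iota w\in\xi\}$, which is the blow-up of $V\times V$ along the diagonal. So $X$ is a submanifold of codimension $2$, isomorphic to the blow-up of $\Sigma\times S$ along $\{(q(y),y):y\in S\}$.

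Since $\iota^*\sigma_S=-\sigma_S$, the form $\sigma|_X$ is the pullback of $\sigma_S$ by the smooth projection $X\to S$. Thus $X$ is algebraically coisotropic, and its leaves are the blow-ups of $\Sigma$ at the points $q(y)$. They have Kodaira dimension $0$. Two of them are isomorphic only if the centres lie in one orbit of the countable group $\Aut(\Sigma)$, so $f$ is not isotrivial.

For $c>2$, take the product with $c-2$ smooth curves of genus at least $2$ lying on K3 surfaces. The blown-up Enriques surface is the fibre of the Albanese map of the new leaf, so $f$ is still not isotrivial.
\end{proof}

\begin{remark}
These leaves have good minimal models. So in Theorem~\ref{semiample} semiampleness cannot be weakened to the existence of good minimal models, and in Theorem~\ref{criterion} isotriviality cannot be weakened to birational isotriviality. The example also shows that the isotriviality in \cite[Theorem~1.8]{AC23} has to be understood birationally, which is how we have used it.
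\end{remark}

\end{document}
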